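\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}

\title[The classical limit of normal velocity]{Quantised normal velocity has its classical limit on almost every hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Neumann data of a Laplace eigenfunction on an interior hypersurface is known to be bounded in $L^2$. We determine its limit. On a compact manifold with Anosov geodesic flow, for almost every smooth hypersurface and \emph{every} sequence of eigenfunctions with a semiclassical measure, the Neumann data and the non-tangential Dirichlet data separately have the limits predicted by the classical flow. No subsequence is discarded. Hence quantum unique ergodicity passes to almost every hypersurface. On an Anosov surface, the Dirichlet and Neumann data on almost every arc are each bounded below uniformly at high frequency.
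\end{abstract}
\maketitle

Let $M$ be a compact Riemannian manifold without boundary, of dimension $n\geq2$, and let
$$-\Delta u=\lambda^2u,\qquad \norm{u}_{L^2(M)}=1,\qquad h=\lambda^{-1}.$$
On a hypersurface $H$ with unit normal $N$, the Neumann data $h\partial_Nu$ is bounded in $L^2(H)$, by work of Tataru \cite{Tat} and Christianson-Hassell-Toth \cite{CHT}. Tacy \cite{Tacy} interpreted this as non-concentration of the quantised normal velocity and proved it for general quasimodes. For the Laplacian her theorem reads
\begin{equation}\label{tacy}
\norm{h\partial_Nv}_{L^2(H)}\lesssim\norm{v}_{L^2(M)}+h^{-1}\norm{(h^2\Delta+1)v}_{L^2(M)}.
\end{equation}
For Dirichlet eigenfunctions on a non-trapping manifold with boundary, the Neumann data on the boundary is also bounded below \cite{BLR,HT}. It is natural to ask for the true size of the data on an interior hypersurface.

The wave packet picture behind \eqref{tacy} suggests an answer. A packet crossing $H$ with normal velocity $\nu$ stays near $H$ for a time proportional to $|\nu|^{-1}$. It should therefore contribute $|\nu|^{-1}$ to the Dirichlet mass and $|\nu|$ to the Neumann mass. The obstacle is interference: a packet and its mirror image have the same frequency along $H$, so their traces may cancel.

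Interference drops out of a suitable combination of Dirichlet and Neumann data. For that combination Christianson-Toth-Zelditch \cite{CTZ} showed that quantum unique ergodicity passes to $H$ (see also \cite{Ga}), and Galkowski-Zelditch \cite{GZ} bounded the Cauchy data below on negatively curved surfaces. For the two components separately, the quantum ergodic restriction theorems of Toth-Zelditch \cite{TZ} and Dyatlov-Zworski \cite{DZ} remove the interference on asymmetric hypersurfaces. They lose a subsequence of density zero, even when quantum unique ergodicity is known on $M$. Lower bounds along the full sequence have been obtained from arithmetic or integrable structure, for instance by Bourgain-Rudnick \cite{BR} on $\mathbb{T}^2$ and $\mathbb{T}^3$ and by Ghosh-Reznikov-Sarnak \cite{GRS} on special curves of the modular surface; see also \cite{WX}.

We show that on almost every hypersurface there are no exceptional eigenfunctions. The question is local, so we work with graphs over the open unit ball $B\subset\R^{n-1}$.

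\begin{defin}\label{def:random}
Fix coordinates $(x',x_n)$ on $M$ whose range contains $\overline{2B}\times[-1,1]$, a smooth $f_0$ with $|f_0|\leq1/2$, and $\phi\in C_c^\infty((-3,3)^{n-1})$ equal to $1$ on $[-2,2]^{n-1}$. Put
$$f(x')=f_0(x')+\varepsilon\sum_{j\geq1}\frac1{j!}\sum_{m\in\mathbb{Z}^{n-1}}\big(X_{j,m}+Y_{j,m}\cdot(2^jx'-m)\big)\phi(2^jx'-m).$$
Here the $X_{j,m}$ and the components of the $Y_{j,m}\in\R^{n-1}$ are independent, with a common density $\kappa\in C_c^\infty(-1,1)$, and $\varepsilon>0$ is any number small enough that always $|f|\leq3/4$. We call $j$ the level. A statement holds for almost every hypersurface if it holds with probability one for $H=\{(x',f(x')):x'\in B\}$.
\end{defin}

All realisations of $f$ lie in a bounded subset of $C^\infty$. Since $f_0$ and $\varepsilon$ are arbitrary, such a statement holds for a dense set of smooth hypersurfaces. This is genericity in the sense of prevalence \cite{HSY}.

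Let $\varphi_t$ be the geodesic flow and $\pi:S^*M\to M$ the projection. A sequence of eigenfunctions with $h\to0$ has semiclassical measure $\mu$ if $\langle\Op(c)u,u\rangle\to\int c\,d\mu$ for all $c\in C_c^\infty(T^*M)$. Every sequence has a subsequence of this kind, and $\mu$ is an invariant probability measure on $S^*M$ \cite{Z}.

\begin{defin}
For $z\in S^*_HM$ let $\nu(z)$ be its normal component and $\iota z$ its reflection in $H$. We call $z$ a crossing if $\nu(z)\neq0$. The measure $\mu_H$ on crossings is defined by $d\mu=|\nu|\,d\mu_H\,dt$ in the local coordinates $(z,t)\mapsto\varphi_tz$. Each $w=(x',\xi')\in T^*H$ with $|\xi'|<1$ is the tangential part of two crossings $z_\pm(w)$, with $\pm\nu>0$. Functions on $T^*H$ are thereby regarded as functions of crossings.
\end{defin}

\begin{thm}\label{main}
Suppose $M$ has no conjugate points. Almost every hypersurface $H$ has the following property. Let $u$ be any sequence of eigenfunctions with semiclassical measure $\mu$. Assume that $M$ has only countably many closed geodesics, or that $\mu$ gives no mass to the set of periodic points. Then
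\begin{equation}\label{neumann}
\langle\Op(a)h\partial_Nu,h\partial_Nu\rangle_{L^2(H)}\to\int a\,\nu^2\,d\mu_H
\end{equation}
for all $a\in C_c^\infty(T^*H)$ and all $a\in C_c^\infty(H)$, and
\begin{equation}\label{dirichlet}
\langle\Op(a)(u|_H),u|_H\rangle_{L^2(H)}\to\int a\,d\mu_H
\end{equation}
for all $a\in C_c^\infty(T^*H)$ supported in $|\xi'|<1$.
\end{thm}

\begin{remark}
The null set does not depend on the sequence, so the eigenfunctions may be chosen after $H$. A manifold with Anosov geodesic flow, in particular one of negative curvature, has no conjugate points \cite{K} and countably many closed geodesics. There the theorem has no hypothesis on $\mu$.
\end{remark}

\begin{cor}\label{cor:lower}
Let $M$ be a connected oriented surface with Anosov geodesic flow. For almost every arc $H$ there are $c,C,\lambda_0>0$ such that every eigenfunction with $\lambda\geq\lambda_0$ satisfies
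$$c\leq\norm{h\partial_Nu}_{L^2(H)}\leq C,\qquad \norm{u}_{L^2(H)}\geq c.$$
\end{cor}

\begin{proof}
The upper bound is \eqref{tacy}. If either norm tended to zero along a sequence, Theorem \ref{main} would give a semiclassical measure with $\mu_H=0$. This measure would vanish on an open flow box. However, Dyatlov-Jin-Nonnenmacher \cite{DJN} proved that every semiclassical measure on such a surface has full support.
\end{proof}

\begin{cor}\label{cor:que}
Suppose $M$ has no conjugate points. For almost every $H$, and every sequence of eigenfunctions whose semiclassical measure is Liouville measure,
$$\int_Ha\,|h\partial_Nu|^2\,d\sigma\to\frac1{n\vol(M)}\int_Ha\,d\sigma,\qquad a\in C_c^\infty(H),$$
and \eqref{dirichlet} holds. If $n=2$ and $u$ is real, the number of sign changes of $u$ on $H$ tends to infinity. By Lindenstrauss' theorem \cite{L}, all of this applies to the full sequence of Hecke-Maass forms on a compact arithmetic congruence surface.
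\end{cor}

\begin{proof}
There are countably many geodesic loops at each point, so periodic points have Liouville measure zero. Here $d\mu_H=\vol(M)^{-1}d\sigma\,d\omega$, with $d\omega$ the probability measure on the unit sphere, and $\int\nu^2d\omega=1/n$.

For sign changes we follow the positivity argument of Jang-Jung \cite{JJ}. Use arclength on $H$. Suppose that along a subsequence $u$ does not change sign on some open subarc, and let $\eta\geq0$ be a nonzero bump function there. Since $\cos(3hD)$ is an average of two translations, $\langle\cos(3hD)\eta u,\eta u\rangle\geq0$. Now $\cos3<0$ and $\int_{-1}^1\cos(3\xi)(1-\xi^2)^{-1/2}d\xi=\pi J_0(3)<0$. So there is $a\in C_c^\infty(-1,1)$ with $\int a(1-\xi^2)^{-1/2}d\xi<0$ and $a\geq\cos3\xi$ on a neighbourhood of $[-1,1]$. The part of $\eta u|_H$ with frequencies outside that neighbourhood is $O(h^\infty)$. Hence $\liminf\langle a(hD)\eta u,\eta u\rangle\geq0$, contradicting \eqref{dirichlet}. Thus $u$ eventually changes sign on every subarc.
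\end{proof}

Small random displacements of $H$ multiply the interference on different patches by independent phases. To obtain cancellation for all eigenfunctions at once, each patch must carry mass $o(1/\log\lambda)$. Averaging along the flow for a time $T$, as in \cite{TZ,DZ}, gives at best $1/T$, and $T$ cannot exceed a multiple of $\log\lambda$. We get past this by estimating the cube of the interference operator. Its two outer factors each force a reflection. A random hypersurface does not refocus geodesics, so the patch mass seen by the middle factor is $O(T^{-2})$. There is an analogy with spectral bounds for randomly signed graphs with few short cycles \cite{MOP}, although we use no result from that subject.

Section \ref{sec:classical} treats the classical dynamics. Section \ref{sec:flux} converts it into operator bounds, which Section \ref{sec:interference} uses to remove the interference. In Section \ref{sec:limit} we control the tangential contribution by \eqref{tacy} and prove Theorem \ref{main}. Section \ref{sec:examples} gives examples where the conclusion fails.

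\section{Geodesics reflected by a random hypersurface}\label{sec:classical}

Fix a Riemannian distance on $S^*M$. For $T\geq1$ and $|t|\leq2T$, the map $\varphi_t$ has Lipschitz constant at most $e^{CT}$. The proof of Theorem \ref{main} uses the absence of conjugate points only through the next lemma.

\begin{lem}\label{lem:geom}
(a) Let $x,y\in M$, $T\geq1$ and $0<r<s<1$. The set of $\xi\in S_x^*M$ with $d(\pi\varphi_t(x,\xi),y)\leq r$ for some $s\leq|t|\leq T$ has measure at most $e^{CT}r/s$.

(b) For each $\beta>0$ there is $P=P(\beta)$ such that, unless $z$ is periodic with period at most $P$, there are at most $\beta P$ times $t\in[0,P]$ with $\pi\varphi_tz=\pi z$.
\end{lem}

\begin{proof}
Normal Jacobi fields with $J(0)=0$ obey $|J'(t)|\leq C|J(t)|$ for $t\geq1$ \cite[\S2]{E}. Hence $\norm{(d\exp_x)^{-1}}\leq e^{CT}$ on the ball of radius $T+1$. The map $\exp_x$ lifts to a diffeomorphism onto the universal cover, where at most $e^{CT}$ lifts of $y$ lie within distance $T+3$ of a given point. So the preimage of $B(y,2r)$ in that ball has volume at most $e^{CT}r^n$. Each direction in (a) contributes a radial segment of length $r$ at distance at least $s$ from the origin. The directions therefore have measure at most $e^{CT}(r/s)^{n-1}$.

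For (b), the number of loops of length at most $2/\beta$ at any one point is bounded by some $N_\beta$. The velocities at the times in question are distinct. So at most $N_\beta$ of these times are followed by a return within time $2/\beta$, and the others number at most $\beta P/2+1$. Take $P$ large.
\end{proof}

\begin{lem}\label{lem:jets}
Let $x_1',\dots,x_K'$ be pairwise at least $4\cdot2^{-j}$ apart in the maximum norm. For any values of the variables at levels other than $j$, the jets $(f(x_i'),\nabla f(x_i'))$, $i\leq K$, have a joint density bounded by $(Cj!)^{nK}$.
\end{lem}

\begin{proof}
Let $m_i$ be a lattice point nearest to $2^jx_i'$, and condition on all variables except the $(X_{j,m_i},Y_{j,m_i})$. The $i$th jet is then an affine function of the $i$th pair alone, with determinant at least $(\varepsilon/j!)^n$.
\end{proof}

\begin{lem}\label{lem:generic}
Almost surely no geodesic is tangent to $\overline H$ at $2n$ distinct points. If $M$ has countably many closed geodesics, then almost surely none is tangent to $\overline H$, and there is no crossing $z$ with both $z$ and $\iota z$ periodic.
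\end{lem}

\begin{proof}
Put $K=2n$. It suffices to fix $T$ and $j$ and to consider tangencies at times in $[0,T]$ whose $x'$ coordinates are $5\cdot2^{-j}$ separated. An $r$-net for the initial vector and the $K$ times has $O(r^{-(2n-1)-K})$ elements. At a net point each tangency prescribes, up to $O(r)$, the value of $f$ and its derivative along a vector of length bounded below. By Lemma \ref{lem:jets} this has probability $O(r^{2K})$. Sum over the net and let $r\to0$.

For a single closed geodesic the net has $O(r^{-1})$ elements, and a tangency or an orthogonal crossing near a given element has probability $O(r^2)$. So almost surely neither occurs. Finally suppose $z$ and $\iota z\neq-z$ are periodic. Then two branches of closed geodesics meet at a nonzero angle at $\pi z$. There are countably many such points, and each lies on $H$ with probability zero.
\end{proof}

\begin{defin}
Given $T$, we say that $z$ is $r$-looping if $d(\pi\varphi_tz,\pi z)\leq r$ for some $1\leq|t|\leq2T$. We say that $z$ is $r$-aimed at $y$ if $d(\pi\varphi_tz,y)\leq r$ for some $|t|\leq2T$.
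\end{defin}

\begin{prop}\label{prop:focus}
Fix $\theta>0$ and put $K=3n+2$. There is $C_0$ such that, for $j$ large, $1\leq T\leq j$, $s=2^{-j}$ and $0<r\leq e^{-j\log^2j}$, the following holds with probability at least $1-r$, whatever the variables at levels other than $j$.

For every $\rho\in S^*M$ and $y\in M$, consider the crossings $z$ such that $|\nu(z)|\geq\theta$, $z$ lies within $r$ of $\{\varphi_t\rho:|t|\leq2T\}$, and $\iota z$ is $r$-looping or $r$-aimed at $y$. Their base points can be covered by $K$ balls of radius $C_0s$.
\end{prop}

\begin{proof}
If the conclusion fails, we can select $K$ such crossings, near times $t_1,\dots,t_K$, whose base points are $C_0s$ separated from each other and from $y$. Move $(\rho,y,t_1,\dots,t_K)$ to a nearest element of an $r$-net, which has at most $Cr^{-(3n-1)}(T/r)^K$ elements. All tolerances become $e^{CT}r$, which is much smaller than $s$.

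Fix a net element and put $(x_i,\xi_i)=\varphi_{t_i}\rho$. For $C_0$ large we need only consider elements for which the $x_i'$ are $4s$ separated and $d(x_i,y)\geq2s$. Two conditions must hold for each $i$. First, $f(x_i')$ lies within $e^{CT}r$ of the last coordinate of $x_i$. Second, the reflection $\xi_i^*$ of $\xi_i$ in the hyperplane at $x_i$ with slope $\nabla f(x_i')$ is $e^{CT}r$-looping or $e^{CT}r$-aimed at $y$. By Lemma \ref{lem:geom}(a), this confines $\xi_i^*$ to a fixed set of measure at most $e^{CT}r/s$.

The normal to the hyperplane is parallel to $\xi_i-\xi_i^*$, and $|\xi_i-\xi_i^*|\geq\theta$. So the slope, which is bounded, is a Lipschitz function of $\xi_i^*$. It too is confined to a set of measure at most $e^{CT}r/s$. By Lemma \ref{lem:jets}, the conditions hold for all $i$ with probability at most $(e^{CT}(j!)^nr^2/s)^K$. Summing over the net gives $r^3e^{Cj\log j}\leq r$.
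\end{proof}

\section{Hypersurface flux bounds}\label{sec:flux}

We begin with the standard estimate for waves that cross $H$ in one direction only; compare \cite{DZ}.

\begin{lem}\label{lem:oneway}
Let $\chi\in C_c^\infty(T^*M)$, and suppose $\supp\chi\cap S_H^*M$ is a compact subset of $\{\nu>0\}$ or of $\{\nu<0\}$. Then $\norm{\Op(\chi)v}_{L^2(H)}$ is bounded by a constant times the right side of \eqref{tacy}. For eigenfunctions with semiclassical measure $\mu$,
$$\norm{\Op(\chi)u}_{L^2(H)}^2\to\int|\chi|^2\,d\mu_H.$$
\end{lem}

\begin{proof}
Normalise the right side of \eqref{tacy} to be $1$. Parts of $\chi$ supported away from $H$ or from $S^*M$ have traces $O(h^{1/2})$, so we discard them. In Fermi coordinates, $|\xi|^2-1$ is then an elliptic multiple of $\xi_n-e(x,\xi')$ near $\supp\chi$, with $e$ real. Thus $v_1=\Op(\chi)v$ satisfies $(hD_n-\Op(e))v_1=hv_2$ with $\norm{v_2}\lesssim1$.

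The function $F(x_n)=\norm{v_1(\cdot,x_n)}^2$ therefore obeys $|F'|\lesssim F+F^{1/2}\norm{v_2(\cdot,x_n)}$. It follows that $F$ is bounded, and then that it is H\"older continuous of exponent $1/2$, uniformly in $h$. So $F(0)$ is within $O(\tau^{1/2})$ of a smooth average of $F$ over $|x_n|\leq\tau$. For eigenfunctions, let $h\to0$ and then $\tau\to0$ in this average. Since $\dot x_n=\nu$ on $H$, the limit is $\int|\chi|^2d\mu_H$.
\end{proof}

Call an $h$-dependent symbol \emph{mild} if it is supported in a fixed compact set and each of its derivatives is $O(h^{-\epsilon})$ for every $\epsilon>0$. Such symbols obey the usual composition rules \cite{Z}, and $\norm{\Op(c)}\leq\sup|c|+O(h^{1/4})$. Egorov's theorem holds for them for times $|t|=o(\log\lambda)$ \cite[Proposition 3.9]{DG}. That is, $e^{it\sqrt{-\Delta}}\Op(c)e^{-it\sqrt{-\Delta}}$ has, modulo $O(h^\infty)$, a mild symbol $c\circ\varphi_t+O(h^{1/2})$ supported in $\supp(c\circ\varphi_t)$. Here $c$ is supported near $S^*M$ and $\varphi_t$ is extended homogeneously. On $\R^{n-1}$ we cut the kernel of $\Op(c)$ off to $|x'-y'|\leq h^{1/2}$, which costs $O(h^\infty)$.

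\subsection*{The setting}
Identify $T^*H$ with $T^*B$. Fix $\theta,\beta\in(0,1)$, let $P=P(\beta)$, and fix $a\in C_c^\infty(T^*B)$ with $0\leq a\leq1$. Call $f$ \emph{admissible} if $\supp a$ lies in
$$\mathcal W_\theta=\{w:|x'|<1-\theta,\ |\nu(z_\pm(w))|>\theta\}$$
and no point of $z_\pm(\supp a)$ has period at most $P$.

This condition is open in $C^1$. So for an admissible $f$ and $j_0$ large, every completion of its first $j_0$ levels by coefficients in $[-1,1]$ is admissible, and has normal within $\theta/10$ of that of the partial sum. To prove an almost sure statement about admissible $f$, we may therefore condition on finitely many levels and assume that these two properties always hold. We do so until the end of Section \ref{sec:interference}. Constants $C$ may depend on $\theta$, but not on $\beta$, $a$ or the conditioning. The frequency $\lambda$ is large depending on all of them.

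As the completion varies, the sets $z_\pm(\supp a)$ fill a compact set with no point of period at most $P$. By Lemma \ref{lem:geom}(b) and compactness there is $\delta>0$ such that, for $z$ within $\delta$ of this set,
\begin{equation}\label{returns}
\{t\in[0,P]:d(\pi\varphi_tz,\pi z)\leq3\delta\}\text{ is covered by at most $\beta P$ unit intervals.}
\end{equation}

Using the normal of the partial sum, choose $\chi_\pm\in C_c^\infty(T^*M)$ with disjoint supports, contained in $|x'|\leq1-\theta/2$, and with seminorms depending only on $\theta$. We require, for every completion, that $\chi_\pm=1$ near $z_\pm(\mathcal W_\theta)$ and that $\pm\nu\geq\theta/2$ on $\supp\chi_\pm\cap S_H^*M$. Fix a Schwartz function $\psi$ with $\psi(0)=1$ and $\supp\hat\psi\subset[-1,1]$. Define
$$S_\pm=\gamma\Op(\chi_\pm)\psi(\sqrt{-\Delta}-\lambda):L^2(M)\to L^2(dx'),\qquad\gamma v(x')=v(x',f(x')).$$
The proof of Lemma \ref{lem:oneway} gives $\norm{S_\pm}\leq C$, uniformly in $f$.

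Let $k$ be the integer with $k^{10}\leq\log\lambda<(k+1)^{10}$, and put
$$T=k^6,\qquad s_1=2^{-k^7},\qquad s_2=2^{-k^8},\qquad s_3=2^{-k^9}.$$
Then $T=o(\log\lambda)$ while $\log\lambda=o(T^2)$. Also $e^{CT}=s_1^{-o(1)}$, and both $s_3^{-1}$ and $(k^9)!$ are $h^{-o(1)}$. Set
$$\Pi=\frac1T\sum_{l=0}^{T-1}U^l,\qquad U=e^{-i(\sqrt{-\Delta}-\lambda)}.$$
An eigenfunction of frequency $\lambda$ satisfies $\Pi u=u$ and $S_\pm u=\gamma\Op(\chi_\pm)u$.

Abbreviate $X_{k^9,m}$ to $X_m$, and let $H'$ be the hypersurface obtained by setting all $X_m=0$. Let $G_k$ be the event that $H'$ satisfies the conclusion of Proposition \ref{prop:focus} both for $(s,r)=(s_1,s_2^{1/2})$ and for $(s,r)=(s_2,s_3^{1/2})$. This event does not involve the $X_m$. By the Borel-Cantelli lemma it almost surely holds for all large $k$. In the rest of this section $z_\pm$ and $\iota$ refer to $H'$. The lifts for $H$ differ from these by $O(s_3^3)$.

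For $E\subset\supp a$ and $\sigma=\pm$, let $\mathcal N_\sigma(E)$ be the least positive integer such that, for every $\rho\in S^*M$, the set
$$\{t\in[-1,T]:d(\varphi_t\rho,z_\sigma(E))\leq s_3\}$$
is covered by $\mathcal N_\sigma(E)$ unit intervals.

\begin{lem}\label{lem:flux}
If $c$ is mild, $|c|\leq2$ and $\supp c\subset\supp a$, then
$$\norm{\Op(c)S_\sigma\Pi}^2\leq C\mathcal N_\sigma(\supp c)/T.$$
\end{lem}

\begin{proof}
Let $\Omega=\bigcup_{|t|\leq1}\varphi_tz_\sigma(\supp c)$. Take a mild $b$ with $0\leq b\leq1$, equal to $1$ within $s_3^2$ of $\Omega$ and supported within $2s_3^2$ of $\Omega$. We claim that
\begin{equation}\label{insert}
\Op(c)S_\sigma=\Op(c)S_\sigma\Op(b)+O(h^\infty).
\end{equation}
Flatten $H$ and move $\Op(c)$ past $\gamma$ as a tangential operator. The restriction $\gamma$ lets us insert a cutoff to distance $s_3^3$ from $H$. The factor $\psi(\sqrt{-\Delta}-\lambda)$ lets us insert a cutoff to $||\xi|-1|\leq s_3^3$, with error $O(h^\infty)$. Since $\chi_\sigma$ selects one of the two lifts, we obtain $\gamma\Op(c')\psi(\sqrt{-\Delta}-\lambda)$, with $c'$ mild and supported within $Cs_3^3$ of $z_\sigma(\supp c)$. Now expand $\psi$ by Fourier inversion and apply Egorov's theorem. As $\gamma$ loses only a fixed power of $h$, this proves \eqref{insert}.

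By convexity and Egorov's theorem,
$$\norm{\Op(b)\Pi v}^2\leq\frac1T\sum_l\norm{\Op(b)U^lv}^2\leq\Big(\sup\frac1T\sum_lb^2\circ\varphi_l+O(h^{1/4})\Big)\norm v^2.$$
At any point at most $4\mathcal N_\sigma(\supp c)$ terms of the last sum are nonzero.
\end{proof}

We next remove the looping directions. Let $L_\sigma$ be the set of $w\in\supp a$ for which $z_\sigma(w)$ is $s_2^{3/4}$-looping. Mollifying an indicator function gives a mild $\ell_\sigma$ with $0\leq\ell_\sigma\leq1$, equal to $1$ near $L_\sigma$ and supported within $s_2^{3/4}$ of $L_\sigma$. On its support $z_\sigma$ is $s_2^{1/2}$-looping. Put
$$g=a(1-\ell_+)(1-\ell_-),\quad W_\sigma=\Op(g)S_\sigma\Pi,\quad W=\begin{pmatrix}W_+\\W_-\end{pmatrix},\quad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Then $\norm W\leq C$, and $W$ depends on the $X_m$ only through $\gamma$.

\begin{prop}\label{prop:flux}
On $G_k$ the following hold for all values of the $X_m$.
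\begin{enumerate}
\item If $R\subset\R^{n-1}$ has diameter at most $\delta/C$, then $\norm{1_RW}^2\leq C\beta$.
\item Every normalised eigenfunction of frequency $\lambda$ satisfies
$$|\langle\Op(a)S_+u,\Op(a)S_-u\rangle-\langle W_+u,W_-u\rangle|\leq C\beta^{1/2}.$$
\item Let $\zeta(x')$ be a fixed smooth function with $|\zeta|\leq1$. For every cube $Q$ of side $2s_3$,
$$\norm{1_QWW^*\zeta JW}\leq C/T.$$
\end{enumerate}
\end{prop}

\begin{proof}
We need two counts. If the base points of $E\subset\supp a$ lie in a ball of radius $\delta$, then
\begin{equation}\label{count1}
\mathcal N_\sigma(E)\leq2\beta T.
\end{equation}
To see this, apply \eqref{returns} at the first visit, then at the first visit not yet covered, and so on. If $E\subset\supp g$ and its base points lie in a ball of radius $C_0s_2$, then
\begin{equation}\label{count2}
\mathcal N_\sigma(E)=1.
\end{equation}
Indeed, two visits at least one time unit apart would make some $z_\sigma(w)$, with $w\in\supp g$, $(2C_0s_2+e^{CT}s_3)$-looping. This is impossible because $\supp g$ does not meet $L_\sigma$.

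Part (1) follows from \eqref{count1} and Lemma \ref{lem:flux}, after majorising $1_R$ by a bump function.

For (2), write $a^2-g^2=c_++c_-$, where $c_+=(a+g)a\ell_+$ and $c_-=(a+g)a(1-\ell_+)\ell_-$. Let $\Op(c_\sigma)$ act on the factor $S_{-\sigma}u$ of the inner product. The difference in (2) is then at most
$$C\sum_\sigma\norm{\Op(c_\sigma)S_{-\sigma}\Pi}+o(1).$$
The reflection of any point of $z_{-\sigma}(\supp c_\sigma)$ is $s_2^{1/2}$-looping. By $G_k$, along any one geodesic segment such points lie over $K$ balls of radius $C_0s_1<\delta$. So \eqref{count1} gives $\mathcal N_{-\sigma}(\supp c_\sigma)\leq2K\beta T$, and Lemma \ref{lem:flux} proves (2).

For (3) we may assume $2Q\subset B$, since otherwise $1_QW=0$. Let $\eta$ be a mild bump function equal to $1$ on $Q$ and supported in $2Q$, and let $y\in H'$ lie over $Q$. We must estimate $\eta W_{\sigma'}W_\sigma^*\zeta W_{-\sigma}$ for each pair of signs.

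Let $E$ be the set of $w\in\supp g$ for which $z_\sigma(w)$ is $s_3^{3/4}$-aimed at $y$. Let $c_Q$ be a mild cutoff equal to $1$ near $E$ and supported within $s_3^{3/4}$ of $E$. Apply \eqref{insert} to both ends of
$$\eta\Op(g)S_{\sigma'}\,\Pi\Pi^*\,S_\sigma^*\Op(g)^*(1-\Op(c_Q)).$$
The operator $\Pi\Pi^*$ is an average of powers $U^l$ with $|l|<T$. If $\varphi_l$ connected the supports of the two inserted cutoffs, some $z_\sigma(w)$ with $w\in\supp g\setminus E$ would be $e^{CT}s_3$-aimed at $y$. This contradicts the definition of $E$. By Egorov's theorem the displayed operator is $O(h^\infty)$. Hence
$$\norm{\eta W_{\sigma'}W_\sigma^*\zeta W_{-\sigma}}\leq C\norm{\eta W_{\sigma'}}\,\norm{\Op(c_Q)\zeta W_{-\sigma}}+O(h^\infty).$$
The first norm on the right is at most $CT^{-1/2}$, by \eqref{count2} and Lemma \ref{lem:flux}. For the second, the reflection of any point of $z_{-\sigma}(\supp c_Q\cap\supp g)$ is $s_3^{1/2}$-aimed at $y$. By $G_k$, along any one geodesic segment such points lie over $K$ balls of radius $C_0s_2$. So \eqref{count2} gives $\mathcal N_{-\sigma}(\supp c_Q\cap\supp g)\leq K$, and the second norm is also at most $CT^{-1/2}$.
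\end{proof}

\section{Interference bounds}\label{sec:interference}

We use the matrix Bernstein inequality \cite[Theorem 1.4]{Tr}. If $Z_m$ are independent Hermitian $D\times D$ matrices of mean zero, with $\norm{Z_m}\leq R$ and $\norm{\sum\E Z_m^2}\leq R$, then
\begin{equation}\label{bernstein}
\mathbb{P}\Big(\Big\|\sum Z_m\Big\|\geq t\Big)\leq2De^{-t^2/(4R)},\qquad0<t\leq1.
\end{equation}

\begin{thm}\label{thm:interference}
For almost every admissible $f$,
$$\limsup_{\lambda\to\infty}\ \sup_u|\re\langle\Op(a)S_+u,\Op(a)S_-u\rangle|\leq C\beta^{1/3},$$
where the supremum is over normalised eigenfunctions of frequency $\lambda$.
\end{thm}

\begin{proof}
The operator $A=W^*JW$ is self-adjoint, and $\langle Au,u\rangle=2\re\langle W_+u,W_-u\rangle$. By Proposition \ref{prop:flux}(2), it suffices to prove $\limsup\norm{A^3}\leq C\beta$. We work on $G_k$.

We first make the outer factors of $A^3$ independent of the middle one. Take a fixed finite smooth partition of unity $\{\omega_i\}$ on $\overline B$, and functions $0\leq\zeta_i\leq1$ equal to $1$ near $\supp\omega_i$. Arrange that the sets $R_i=\supp\zeta_i$ overlap boundedly and are small enough for Proposition \ref{prop:flux}(1). Define
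$$A_i=W^*\omega_iJW,\qquad\tilde A_i=W^*\zeta_iJW,\qquad B_i=A-\tilde A_i.$$
By that proposition,
$$\sum_i\big(\norm{A_iv}^2+\norm{\tilde A_iv}^2\big)\leq C\beta\sum_i\norm{1_{R_i}Wv}^2\leq C\beta\norm v^2.$$
We have the identity
$$A^3=\sum_i\big(B_iA_iB_i+\tilde A_iA_iA+AA_i\tilde A_i-\tilde A_iA_i\tilde A_i\big).$$
Applying the Cauchy-Schwarz inequality in $i$ to the last three terms gives
\begin{equation}\label{cube}
\norm{A^3}\leq\sum_i\norm{B_iA_iB_i}+C\beta.
\end{equation}
It remains to show that $\norm{B_iA_iB_i}\to0$ almost surely, for each $i$.

Let $Q_m=s_3(m+[-1,1]^{n-1})$, and take a mild partition of unity $\{\eta_m\}$ with $\supp\eta_m\subset Q_m$. Then
$$B_iA_iB_i=\sum_mZ_m,\qquad Z_m=V_m^*\omega_i\eta_mJV_m,\qquad V_m=1_{Q_m}WB_i.$$
Split the indices with $\omega_i\eta_m\neq0$ into classes modulo $6\mathbb{Z}^{n-1}$. Fix one class and condition on all variables except the $X_m$ in that class.

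These variables alter $f$ only within $O(s_3)$ of $\supp\omega_i$. The kernel of $\Op(g)$ has range $h^{1/2}\ll s_3$, so $B_i=W^*(1-\zeta_i)JW$ does not depend on them. For the same reason $1_{Q_m}W$ involves only the values of $f$ on $2Q_m$. Thus $Z_m$ depends on $X_m$ alone, and the $Z_m$ are independent.

Proposition \ref{prop:flux}(3) gives $\norm{V_m}\leq C/T$. Also $Z_m^2\leq\norm{V_m}^2V_m^*V_m$, and $\sum V_m^*V_m\leq C$ because the cubes are disjoint. Hence, for all values of the variables,
\begin{equation}\label{variance}
\norm{Z_m}\leq CT^{-2},\qquad\sum_mZ_m^2\leq CT^{-2}.
\end{equation}

Next we compute the mean. On $2Q_m$ we have $f=f_1+\alpha X_m$, where $f_1$ is fixed and $\alpha=\varepsilon/(k^9)!$. Use coordinates $(x',t)$ with $t=x_n-f_1(x')$. Averaging over $X_m$ turns an integral over $H$ into one over $M$. Precisely, for $v,v'$ independent of $X_m$,
\begin{multline*}
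\E\langle\omega_i\eta_m\Op(g)\gamma\Op(\chi_+)v,\Op(g)\gamma\Op(\chi_-)v'\rangle\\
=\big\langle\alpha^{-1}\kappa(t/\alpha)\Op(g)^*\omega_i\eta_m\Op(g)\Op(\chi_+)v,\Op(\chi_-)v'\big\rangle_{L^2(dx'dt)}.
\end{multline*}
Since $\alpha=h^{o(1)}$, the operator between the two cutoffs is pseudodifferential, and every derivative of its symbol is $h^{-o(1)}$. The supports of $\chi_+$ and $\chi_-$ are disjoint, so the expression is $O(h^\infty)\norm v\norm{v'}$. Therefore $\sum_m\norm{\E Z_m}=O(h^\infty)$, uniformly in the conditioning.

Because $W$ contains the factor $\psi(\sqrt{-\Delta}-\lambda)$, we may compress the $Z_m$ to the span of the eigenfunctions of frequency at most $2\lambda$, with total error $O(h^\infty)$. This space has dimension $O(\lambda^n)$. Compression and centring preserve the bounds needed from \eqref{variance}. Apply \eqref{bernstein} with $R=CT^{-2}$ and $t=k^{-1/2}$, and sum over the classes. We obtain
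$$\mathbb{P}\big(G_k\cap\{\norm{B_iA_iB_i}\geq Ck^{-1/2}\}\big)\leq C\lambda^ne^{-ck^{11}}.$$
Since $\log\lambda<(k+1)^{10}$, Weyl's law shows that the right side is summable over all eigenvalues. The Borel-Cantelli lemma and \eqref{cube} finish the proof.
\end{proof}

\section{The tangential contribution and the classical limit}\label{sec:limit}

Fix a countable family of symbols $0\leq a\leq1$ on $T^*B$ with the following property: for each compact set and each neighbourhood of it, some member equals $1$ on the set and is supported in the neighbourhood. Almost surely $H$ satisfies Lemma \ref{lem:generic}, and satisfies Theorem \ref{thm:interference} for every rational $\theta,\beta$ and every member $a$ for which it is admissible. Fix such an $H$, and let $u$ and $\mu$ be as in Theorem \ref{main}.

\begin{prop}\label{prop:tang}
For every $\epsilon>0$ there is $c\in C_c^\infty(T^*M)$, equal to $1$ near the set $S^*\overline H$ of unit covectors tangent to $\overline H$, such that
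$$\limsup\norm{h\partial_N\Op(c)u}_{L^2(H)}\leq\epsilon.$$
\end{prop}

\begin{proof}
We first show that the compact set $\Gamma=\bigcup_{|t|\leq1}\varphi_t(S^*\overline H)$ is $\mu$-null. By the ergodic theorem, the orbit of $\mu$-almost every point of $\Gamma$ spends a positive proportion of its time in $\Gamma$. This orbit is tangent to $\overline H$ at fewer than $2n$ points, so it passes through one of them with positive upper frequency. By Lemma \ref{lem:geom}(b) it is closed. The periodic points of $\Gamma$ form a null set by hypothesis, or an empty set by Lemma \ref{lem:generic}. So $\mu(\Gamma)=0$.

Choose $0\leq c_0\leq1$, supported near $S^*M$ and equal to $1$ near $\Gamma$, with $\int c_0\,d\mu$ small. Put $c=\int\kappa(t)\,c_0\circ\varphi_t\,dt$. Then $c=1$ near $S^*\overline H$, and
$$\norm{\Op(c)u}^2+h^{-2}\norm{(h^2\Delta+1)\Op(c)u}^2\to\int\big(c^2+\{|\xi|^2,c\}^2\big)\,d\mu\leq C\int c_0\,d\mu.$$
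Now apply \eqref{tacy} to $\Op(c)u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a rational $\theta$, choose $\chi_\pm$ as before, and put $v_\pm=\gamma\Op(\chi_\pm)u$. Microlocally on $\mathcal W_\theta$ these do not depend on the choice of $\chi_\pm$, and
\begin{equation}\label{split}
u|_H=v_++v_-+o(1),\qquad-ih\partial_Nu=\Op(|\nu|)(v_+-v_-)+o(1),
\end{equation}
where $|\nu|=(1-|\xi'|^2)^{1/2}$. The functions $v_\pm$ are bounded in $L^2(H)$. So every subsequence has a further subsequence along which
$$\langle\Op(a)v_\sigma,v_{\sigma'}\rangle_{L^2(H)}\to\int a\,dm_{\sigma\sigma'},$$
for a positive Hermitian matrix of finite measures $(m_{\sigma\sigma'})$. Apply Lemma \ref{lem:oneway} to products of $\chi_\pm$ with tangential symbols. This shows that on $\mathcal W_\theta$ we have $m_{\sigma\sigma}(E)=\mu_H(z_\sigma(E))$.

We claim that $\re m_{+-}=0$ on $\mathcal W_\theta$. For this purpose we may replace surface measure by $dx'$, which multiplies the measures by a positive smooth function. Let $E\subset\mathcal W_\theta$ be a compact set with no periodic lifts, and let $\beta$ be rational. The points of period at most $P(\beta)$ form a closed set, so $f$ is admissible for every $a$ supported close enough to $E$. Theorem \ref{thm:interference} gives $|\re\int a^2dm_{+-}|\leq C\beta^{1/3}$. Let $a$ tend to $1_E$ within our family, and then let $\beta\to0$. By inner regularity, $\re m_{+-}$ is carried by $\mathcal P_+\cup\mathcal P_-$, where
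$$\mathcal P_\sigma=\{w\in\mathcal W_\theta:z_\sigma(w)\text{ is periodic}\}.$$

Positivity gives $|m_{+-}(E)|^2\leq m_{++}(E)m_{--}(E)$ for every Borel set $E$. If $\mu$ does not charge periodic points, then $m_{\sigma\sigma}(\mathcal P_\sigma)=0$. If there are countably many closed geodesics, then $\mathcal P_\sigma$ is countable, and $z_{-\sigma}(\mathcal P_\sigma)$ contains no periodic point by Lemma \ref{lem:generic}. A finite invariant measure gives no mass to a non-periodic orbit, so $m_{-\sigma,-\sigma}(\mathcal P_\sigma)=0$. In either case the claim follows.

By \eqref{split}, the Dirichlet and Neumann data have measures $m_{++}+m_{--}$ and $\nu^2(m_{++}+m_{--})$ on $\mathcal W_\theta$. These do not depend on the subsequence. Since $\theta$ is arbitrary, we have proved \eqref{dirichlet}, and also \eqref{neumann} for $a$ compactly supported in $|\xi'|<1$.

Finally take $c$ as in Proposition \ref{prop:tang}. Over any compact part of $H$, the Neumann data of $(1-\Op(c))u$ is microlocalised in a compact subset of $|\xi'|<1$. It differs from $h\partial_Nu$ by at most $\epsilon+o(1)$ in $L^2(H)$. So no Neumann mass accumulates on $|\xi'|\geq1$ or escapes to infinity, and \eqref{neumann} holds for all the stated $a$.
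\end{proof}

\section{Obstructions and examples}\label{sec:examples}

Two examples show that the theorem needs both an exceptional set of hypersurfaces and a hypothesis on the flow.

\begin{example}
Let $M$ be a compact oriented hyperbolic surface with a reflection symmetry, and let $H$ be an arc of a fixed geodesic. Even eigenfunctions have zero Neumann data and odd ones have zero Dirichlet data. However $\mu_H\neq0$ for every semiclassical measure, by \cite{DJ}. So \eqref{neumann} fails for the even eigenfunctions and \eqref{dirichlet} fails for the odd ones.
\end{example}

\begin{example}
Let $H$ be any arc in the round sphere $S^2$, and let $z$ be a crossing with $\iota z\neq-z$. Take highest weight spherical harmonics $u_1,u_2$ of the same degree along the great circles through $z$ and $\iota z$. Near $\pi z$ their traces are Gaussians of width $h^{1/2}$ with the same centre and the same linear phase. The inner product of the localised traces is therefore bounded away from zero. For a suitable $h$-dependent phase $\alpha$, the normalised eigenfunctions $u_1\pm e^{i\alpha}u_2$ have the same semiclassical measure but different limiting Neumann mass near $\pi z$. So \eqref{neumann} fails on every arc.
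\end{example}

Our argument does not certify any particular hypersurface. It also gives no upper bound for the Dirichlet data at $|\xi'|=1$, where the classical weight $|\nu|^{-1}$ is singular. Whether $\norm u_{L^2(H)}$ stays bounded on almost every hypersurface of a negatively curved manifold is not decided here.

\end{document}
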